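\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{se}[prop]{}
\numberwithin{equation}{prop}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\title{The intersection behaviour of the supersingular locus\\ of the Shimura variety for $\GU(r,s)$}
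\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the supersingular locus of the Shimura variety for $\GU(r,s)$ at an odd inert prime, in arbitrary signature. An irreducible component of the associated Rapoport--Zink space is given by a vertex of a Bruhat--Tits building and a strict partition. We determine which components are smooth, which superspecial points they contain, and when two of them meet. The triangle inequality for lattices is the only obstruction to meeting, and two components that meet share a superspecial point.

The last statement extends to arbitrary families of components exactly when $\min(r,s)=1$ or $\max(r,s)\le 3$. Any given projective variety over $\F_{p^2}$ is the intersection of three components once $r$ and $s$ are large enough.
\end{abstract}

\section*{Introduction}

The subject of this paper is the way in which the irreducible components of the supersingular locus of a unitary Shimura variety meet. We allow any signature $(r,s)$ with $r,s\ge1$ and $n=r+s\ge3$. The prime $p$ is odd and inert.

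We begin with what is known. For $\GU(1,s)$, Vollaard (\cite{Vo}) covers the points of the moduli space of quasi-isogenies by subsets indexed by the vertices of a Bruhat--Tits building. She reads off their incidence relation from the building, and for $s=2$ she determines the scheme structure. Vollaard and Wedhorn (\cite{VW}) do the latter for all $s$. Howard and Pappas (\cite{HP}) treat $\GU(2,2)$. In these cases the components are smooth Deligne--Lusztig varieties. No other signature is fully Hodge--Newton decomposable (\cite{GHN}).

For $\GU(2,n-2)$, Fox and Imai (\cite{FI}) describe the components up to perfection. They also describe most of the pairwise intersections, and all of them if $n\le6$. Fox, Howard and Imai (\cite{FHI}) find the scheme structure of a dense open part of each component. Shimada (\cite{S1}) decomposes the locus into iterated fibrations over Deligne--Lusztig varieties.

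In general signature the components are parametrized by the work of Xiao and Zhu (\cite{XZ}), Nie (\cite{Ni}), and Zhou and Zhu (\cite{ZZ}). They are counted by Terakado and Yu (\cite{TY}). To our knowledge, their incidence relation has not been determined for any signature with $r,s\ge3$.\\

We recall the lattice description of \cite[\S1]{Vo}, which holds in every signature. Let $k=\overline{\F}_p$ and $W=W(k)$, with Frobenius $\sigma$. Let $\N$ be the Rapoport--Zink space over $k$ of principally polarized supersingular $p$-divisible groups with a $\Z_{p^2}$-action of signature $(r,s)$. It is a disjoint union of copies of the locus $\N_0$ where the quasi-isogeny has height $0$. Put $\R=\N_0^{red}$.

There is an $n$-dimensional hermitian space $(C,\{\cdot,\cdot\})$ over $\Q_{p^2}$ with the following property. (We have rescaled the skew-hermitian form of \cite{Vo} by a unit.) Extend the form to $C_k=C\otimes_{\Q_{p^2}}W[1/p]$, linearly in the first and $\sigma$-linearly in the second variable. Put $\tau=1\otimes\sigma^2$ and $A^\vee=\{y\mid\{y,A\}\subset W\}$. Then
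\[
\R(k)=\{\text{lattices }A\subset C_k\mid pA^\vee\overset{r}{\subset}A\overset{s}{\subset}A^\vee\},
\]
where the superscripts are the lengths of the quotients. The Dieudonn\'e module of the point $A$ is $A\oplus\sV A^\vee$, with $\sV$ the Verschiebung.

We call a lattice $A$ \emph{admissible} if $pA^\vee\subset A\subset A^\vee$. It then defines a decreasing chain
\[
A_{2i}=p^iA^\vee,\qquad A_{2i+1}=p^iA\qquad(i\in\Z).
\]
The space $V^c(A)=A_c/A_{c+1}$ and its dimension $t_c(A)$ depend only on $c\in\Z/2\Z$. We put $t_0=s$ and $t_1=r$. The word \emph{rational} will mean $\tau$-stable. A \emph{vertex lattice} is a rational admissible lattice. The vertex lattices are the vertices of the building of the unitary group $J$ of $C$, and those lying in $\R$ are the superspecial points.

A \emph{label} is a triple $\alpha=(L,c,a)$ consisting of a vertex lattice $L$, an element $c\in\{0,1\}$, and a strict partition $a=(a_1>\dots>a_h>0)$ with $h\ge0$, such that
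\[
2a_1<t_c(L),\qquad t_c(L)-2\alt(a)=t_c .
\]
Here $a_j=0$ for $j>h$, and $\alt(a)=a_1-a_2+a_3-\cdots$. Let $\V(\alpha)^\circ$ be the set of $A\in\R$ such that, for all $j\ge1$, the image of $L_c\cap A_{c+j}$ in $V^c(L)$ has dimension $a_j$ and the image of $L_{c+1}\cap A_{c+1+j}$ in $V^{c+1}(L)$ is zero. Let $\V(\alpha)$ be its reduced closure. If $h=0$, this is the superspecial point $L$. We call $\alpha$ \emph{maximal} if $(t_c(L)-2a_1)\,t_{c+1}(L)\le1$.

\begin{theorem}\label{A}
\begin{enumerate}
\item[a)] The variety $\V(\alpha)$ is projective and irreducible of dimension $\frac12\bigl(rs-(t_c(L)-2a_1)\,t_{c+1}(L)\bigr)$.
\item[b)] The sets $\V(\alpha)^\circ$ with $\alpha$ maximal cover $\R$. The map $\alpha\mapsto\V(\alpha)$ is a bijection from the maximal labels onto the irreducible components of $\R$.
\item[c)] The variety $\V(\alpha)$ is smooth if and only if $h\le1$.
\end{enumerate}
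\end{theorem}

Parts a) and b) are an explicit form, for our group, of constructions in \cite{XZ} and \cite{Ni}; compare also the irreducibility criterion in \cite{S2}. We prove them directly, because the proof yields the inclusions between the $\V(\alpha)$ that we need later.

For lattices $X,Y$ let $d(X,Y)$ be the length of $(X+Y)/(X\cap Y)$. This is a metric. The number $\rho_\alpha(i)=d(L_i,A)$ is the same for all $A\in\V(\alpha)^\circ$, and it can be read off from $\alpha$ (see \ref{pos}). Our main result extends the incidence theorem of \cite{Vo} to all signatures.

\begin{theorem}\label{B}
For labels $\alpha=(L,c,a)$ and $\beta=(L',c',a')$ the following are equivalent.
\begin{enumerate}
\item[a)] $\V(\alpha)\cap\V(\beta)\neq\emptyset$.
\item[b)] $\V(\alpha)\cap\V(\beta)$ contains a superspecial point.
\item[c)] $d(L_i,L'_j)\le\rho_\alpha(i)+\rho_\beta(j)$ for all $i,j\in\Z$.
\end{enumerate}
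In particular, a superspecial point $B$ lies on $\V(\alpha)$ if and only if $d(L_i,B)\le\rho_\alpha(i)$ for all $i$.
\end{theorem}

For two irreducible components and even $rs$, condition c) is a single dominance inequality between elementary divisors (Rem.~\ref{dom}). The last assertion is an analogue of a theorem of Boixeda Alvarez (\cite{BA}) on torus fixed points in affine Springer fibres. The proofs are different.

For $\GU(1,s)$ the superspecial points also decide whether any larger number of components meet. We find all signatures for which this remains true.

\begin{theorem}\label{C}
The following are equivalent.
\begin{enumerate}
\item[a)] Every family of irreducible components of $\R$ with a common point has a common superspecial point.
\item[b)] $\min(r,s)=1$ or $\max(r,s)\le3$.
\end{enumerate}
\end{theorem}

In large signature, already the triple intersections are arbitrary.

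\begin{theorem}\label{D}
Let $\Y$ be a nonempty reduced projective scheme over $\F_{p^2}$. If $r$ and $s$ are both large enough, there are irreducible components $Z_1,Z_2,Z_3$ of $\R$ with
\[
(Z_1\cap Z_2\cap Z_3)^{red}\cong\Y\otimes_{\F_{p^2}}k .
\]
The superspecial points of this intersection correspond to $\Y(\F_{p^2})$.
\end{theorem}

Since $\Y(\F_{p^2})$ may be empty, Theorem~\ref{B} shows that three cannot be replaced by two. The proof uses the realization of projective varieties as quiver Grassmannians (\cite{Re}, \cite{Hi}).

Let $\M^{ss}$ be the reduced supersingular locus over $k$ of the moduli space of abelian varieties for $\GU(r,s)$ with level $C^p$, as in the introduction of \cite{Vo}.

\begin{corollary}\label{E}
Let $C^p$ be small enough. Every irreducible component of $\M^{ss}$ is isomorphic to some $\V(\alpha)$ with $\alpha$ maximal. Two components that meet share a superspecial point. Theorems~\ref{C} and~\ref{D} hold with $\M^{ss}$ in place of $\R$.
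\end{corollary}

Section~\ref{s1} treats the position of a point relative to a vertex lattice. Theorem~\ref{A} a), b) is proved in Section~\ref{s2}, Theorem~\ref{B} in Section~\ref{s3}, and Theorem~\ref{A} c) in Section~\ref{s4}. Section~\ref{s5} contains the proofs of Theorems~\ref{C} and~\ref{D}, and Section~\ref{s6} passes to $\M^{ss}$.

Two questions are left open. For $h\ge2$ we determine all superspecial points of $\V(\alpha)$, but we give no equations for the boundary of $\V(\alpha)^\circ$. We also do not compute the dimension of a nonempty intersection of two components.

\section{Dieudonn\'e lattices and their position relative to a vertex}\label{s1}

\begin{se}\label{basic}
We identify varieties with their sets of $k$-points. The form satisfies $\{x,y\}=\{y,\tau^{-1}x\}^\sigma$, so $A^{\vee\vee}=\tau A$. If $A$ is admissible, dualizing gives $pA^\vee\subset\tau A\subset A^\vee$. Hence
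\begin{equation}\label{dual}
\begin{aligned}
A_j^\vee&=A_{1-j},&A_{j+1}&\subset\tau A_j&&(j\text{ odd}),\\
A_j^\vee&=\tau A_{1-j},&\tau A_{j+1}&\subset A_j&&(j\text{ even}).
\end{aligned}
\end{equation}

We use the following standard facts (\cite{Ja}, \cite{Ti}, \cite[\S1]{Vo}). A vertex lattice $L$ has a rational orthogonal basis with $t_1(L)$ vectors of norm $1$ and $t_0(L)$ vectors of norm $p$. Two basis vectors of equal norm span a hyperbolic plane. The values of $t_0(L)$ are the integers between $0$ and $n$ that are congruent to $s$ modulo $2$. The form $p^{1-c}\{\cdot,\cdot\}$ makes $V^c(L)$ the base change of a nondegenerate hermitian space over $\F_{p^2}$. The stabilizers $J_L$ are pairwise distinct maximal compact subgroups of $J$. The group $J_L$ maps onto the product of the finite unitary groups of $V^0(L)$ and $V^1(L)$.

A subspace $S\subset V^c(L)$ is \emph{isotropic} if $S\subset S^\perp$. For such $S$, let $L[S]$ be the preimage of $S$ in $L^\vee$ if $c=0$, and the preimage of $S^\perp$ in $L$ if $c=1$. The lattices $L[S]$ are exactly the admissible lattices $A$ with $L_c\supset A_c\supset A_{c+1}\supset L_{c+1}$. We have $t_c(L[S])=t_c(L)-2\dim S$. If $S$ is rational, then $L[S]$ is a vertex lattice, and $L[S]_c$ and $L[S]_{c+1}$ are the preimages of $S^\perp$ and $S$.
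\end{se}

\begin{se}\label{top}
For lattices $X,Y$ let $\ell(X,Y)$ be the length of $Y/(X\cap Y)$, and put $[Y:X]=\ell(X,Y)-\ell(Y,X)$. Then $d(X,Y)=2\ell(X,Y)-[Y:X]$ and $d(X^\vee,Y^\vee)=d(X,Y)$. Any two points $A,A'\in\R$ satisfy $[A:A']=0$. We write $\inv(X,Y)=(\mu_1\ge\dots\ge\mu_n)$ if $X$ has a basis $(x_i)$ such that $(p^{\mu_i}x_i)$ is a basis of $Y$. The dominance order is denoted by $\preceq$.

The perfection of $\R$ is the closed subscheme of the Witt vector affine Grassmannian of $C_k$ with point set $\R(k)$ (\cite[Prop.~3.11]{Zh}, \cite{BS}). In particular, the conditions $\inv(X,A)\preceq\mu$ and $d(X,A)\le N$ are closed in $A$, and quasi-compact subsets of $\R$ are bounded for $d$. The irreducible components of $\R$ are projective (\cite[Prop.~2.32]{RZ}).
\end{se}

\begin{se}\label{pos}
Fix a vertex lattice $L$. For a lattice $Y$ let $Y_{(i)}$ be the image of $Y\cap L_i$ in $L_i/L_{i+1}$. Then
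\begin{equation}\label{sum}
\ell(L_i,Y)=\sum_{i'<i}\dim Y_{(i')}.
\end{equation}
For admissible $A$ and $j\in\Z$ put
\[
U^c_j=U^c_j(L,A)=(A_{c+j})_{(c)}\subset V^c(L),\qquad u^c_j=\dim U^c_j,\qquad n^c_j=u^c_j-u^c_{j+1}.
\]
We call the family $(u^c_j)$ the \emph{position} of $A$ relative to $L$. The points of $\R$ in a given position form an \emph{$L$-stratum}.

By \eqref{sum}, the position of $A\in\R$ and the numbers $d(L_i,A_j)$ determine each other. By scaling and duality it suffices to know the numbers $d(L_i,A)$. So the $L$-strata are locally closed. Moreover, if $\K_L\subset\GL(C_k)$ is the stabilizer of $L$ and $L^\vee$, then $\R\cap\K_LA$ lies in the $L$-stratum of $A$.
\end{se}

\begin{lem}\label{filt}
\begin{enumerate}
\item[a)] $(U^c_j)^\perp$ is $U^c_{1-j}$ or $\tau U^c_{1-j}$. Hence $u^c_j+u^c_{1-j}=t_c(L)$ and $n^c_j=n^c_{-j}$.
\item[b)] $U^c_j$ is isotropic for $j\ge1$.
\item[c)] If $n^c_j=0$, then $U^c_j=U^c_{j+1}$ is rational.
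\end{enumerate}
\end{lem}

\begin{proof}
The preimage of $U^c_j$ in $L_c$ is $P=(L_c\cap A_{c+j})+L_{c+1}$. The preimage of its orthogonal complement is
\[
p^cP^\vee=(L_{c+1}+\tau^eA_{c+1-j})\cap L_c=L_{c+1}+(L_c\cap\tau^eA_{c+1-j}),
\]
where $e=1$ if $c+j$ is even and $e=0$ otherwise. This gives a). For $j\ge1$ we have $A_{c+j}\subset\tau^eA_{c+1-j}$ by \eqref{dual}, which gives b). Finally, \eqref{dual} shows that $U^c_j$ contains $\tau U^c_{j+1}$ or $\tau^{-1}U^c_{j+1}$, which gives c).
\end{proof}

\begin{se}\label{bases}
Put $\nu_A(x)=\max\{j\mid x\in A_j\}$. Two simplices of the building of $\GL(C_k)$ lie in an apartment. So there is a basis $x_1,\dots,x_n$ such that every $L_i$ and every $A_j$ is spanned by multiples of its members. We call $\nu_L(x_i)\bmod2$ the \emph{class} of $x_i$, and $\delta_i=\nu_A(x_i)-\nu_L(x_i)$ its \emph{level}.

The space $U^c_j$ is spanned by the vectors of class $c$ and level at least $j$. So $n^c_j$ counts the vectors of class $c$ and level $j$. It follows that $A$ and $A'$ have the same position if and only if $(A',A'^\vee)\in\K_L\cdot(A,A^\vee)$. With $u^c=(u^c_1,u^c_2,\dots)$, counting the vectors of odd level gives
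\begin{equation}\label{sig}
t_c(A)=t_c(L)-2\alt(u^c)+2\alt(u^{c+1}).
\end{equation}
\end{se}

\begin{se}\label{model}
Let $2b\le t_c(L)$ and let $\delta_1,\dots,\delta_b$ be positive integers. Split off from $L$ an orthogonal sum of $b$ hyperbolic planes, spanned by rational isotropic vectors $e_i,f_i$ with $\nu_L(e_i)=\nu_L(f_i)=c$. Replace these values by $c+\delta_i$ and $c-\delta_i$, and leave the orthogonal complement unchanged. The new chain is again self-dual, so it belongs to a vertex lattice $B$. The nonzero levels of $B$ are the $\pm\delta_i$, and they all occur in class $c$.
\end{se}

\begin{lem}\label{move}
Let $j\ge1$ and assume that $S=U^c_j(L,A)$ is rational. On replacing $L$ by $L[S]$, the basis vectors of class $c$ with $|\delta_i|\ge j$ change their class, and their levels move one step towards $0$. The other vectors keep their class and level.
\end{lem}

\begin{proof}
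By Lemma~\ref{filt} we have $S^\perp=U^c_{1-j}$. Thus the basis is adapted to $L[S]$. The function $\nu_{L[S]}-\nu_L$ is $1$ on the vectors of class $c$ with $\delta_i\ge j$, is $-1$ on those with $\delta_i\le-j$, and is $0$ on all other vectors.
\end{proof}

The next proof is a standard use of the Lang map, comp.~\cite[Prop.~2.9]{Ni}.

\begin{prop}\label{lang}
A nonempty $L$-stratum has pure dimension $\frac12\bigl(rs-\sum_jn^0_jn^1_j\bigr)$. Its irreducible components are pairwise disjoint, and $J_L$ permutes them transitively.
\end{prop}

\begin{proof}
Define an automorphism $\Phi$ of $\K_L$ by $\{\Phi(g)x,gy\}=\{x,y\}$, so that $(gA)^\vee=\Phi(g)A^\vee$. The group $\K_L$ is the group of $W$-points of the parahoric group scheme of $J$ attached to $L$, and $\Phi$ is its Frobenius.

Fix $A$ in the stratum. Let $G$ be the quotient of $\K_L$ by a principal congruence subgroup that fixes $A$ and $A^\vee$. It is the perfection of a connected algebraic group, and $J_L\to G^\Phi$ is surjective. Let $G_1$ and $G_0=\Phi(G_1)$ be the stabilizers of $A$ and $A^\vee$. They are connected, being images of unit groups of $W$-orders.

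By \ref{bases}, the lattice $gA$ lies in the stratum if and only if $g^{-1}\Phi(g)\in G_1G_0$. The set $G_1G_0$ is an orbit of $G_1\times G_0$, hence irreducible and normal. Its preimage under the Lang map is a finite \'etale $G^\Phi$-torsor over it. So the components of the preimage are disjoint and are permuted transitively by $G^\Phi$. The stratum is the quotient of this preimage by the connected group $G_1$. It therefore has the same two properties, and its dimension is $\dim G_0/(G_0\cap G_1)$.

Scale the basis of \ref{bases} so that $\epsilon_i=\nu_A(x_i)\in\{0,1\}$. The elementary endomorphism $x_i\mapsto x_j$ preserves $A^\vee$. It fails to preserve $A$ exactly if $(\epsilon_i,\epsilon_j)=(1,0)$, and $p$ times it always preserves $A$. It preserves the chain of $L$ exactly if $\nu_L(x_j)\ge\nu_L(x_i)$. So the dimension is the number of pairs with $(\epsilon_i,\epsilon_j)=(1,0)$ and $\delta_i>\delta_j$.

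There are $rs$ pairs with $(\epsilon_i,\epsilon_j)=(1,0)$. Among them, $\sum_jn^0_jn^1_j$ have equal levels. By Lemma~\ref{filt} a), half of the others have $\delta_i>\delta_j$.
\end{proof}

\section{The irreducible components of $\N$ for $\GU(r,s)$}\label{s2}

\begin{se}\label{succ}
Let $\alpha=(L,c,a)$ be a label. By Lemma~\ref{filt} a), the set $\V(\alpha)^\circ$ is an $L$-stratum. Apply \ref{model} to the partition $(\delta_1,\dots,\delta_{a_1})$ conjugate to $a$. By \eqref{sig}, the result is a superspecial point of $\V(\alpha)^\circ$.

Assume $h\ge1$, and let $\mathcal S$ be the set of rational isotropic subspaces of $V^c(L)$ of dimension $a_1$. For $S\in\mathcal S$ put
\[
\alpha[S]=\bigl(L[S],\,c+1,\,(a_2,\dots,a_h)\bigr),
\]
with $c+1$ read modulo $2$. This is a label, since $t_{c+1}(L[S])=t_{c+1}(L)+2a_1$. By Lemma~\ref{move}, a superspecial point $B\in\V(\alpha)^\circ$ lies in $\V(\alpha[S])^\circ$ for $S=U^c_1(L,B)$. Every $S\in\mathcal S$ arises in this way, because $J_L$ is transitive on $\mathcal S$.
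\end{se}

\begin{lem}\label{open}
The set $\V(\alpha)^\circ\cap\V(\alpha[S])^\circ$ is nonempty and open in $\V(\alpha[S])^\circ$.
\end{lem}

\begin{proof}
It contains a point $B$ as in \ref{succ}. Fix $i$, and put $l=i+\sgn(1-i)$. A basis vector for $(L,B)$ with $\nu_L=\nu$ and level $\delta$ enters $L_i$, $L[S]_l$ and $B$ with the exponents
\[
\Bigl\lceil\frac{i-\nu}2\Bigr\rceil,\qquad\Bigl\lceil\frac{l-\sgn\delta-\nu}2\Bigr\rceil,\qquad\Bigl\lceil\frac{1-\delta-\nu}2\Bigr\rceil .
\]
The second lies between the other two, since $\sgn(1-i)-\sgn\delta$ lies between $0$ and $1-i-\delta$. Hence every $A\in\V(\alpha[S])^\circ$ satisfies
\[
d(L_i,A)\le d(L_i,L[S]_l)+d(L[S]_l,A)=d(L_i,L[S]_l)+d(L[S]_l,B)=\rho_\alpha(i).
\]
By \ref{top}, equality is an open condition on $A$. It is automatic for large $|i|$.
\end{proof}

\begin{prop}\label{irr}
The set $\V(\alpha)^\circ$ is irreducible. If $h\ge1$, then $\V(\alpha[S])\subset\V(\alpha)$ for all $S\in\mathcal S$.
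\end{prop}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. By induction, the open subset of Lemma~\ref{open} is irreducible and dense in $\V(\alpha[S])$. This gives the inclusion. It also shows that this subset lies in a unique irreducible component $\mathcal X_S$ of $\V(\alpha)^\circ$.

The map $S\mapsto\mathcal X_S$ is $J_L$-equivariant, so by Proposition~\ref{lang} it is onto the set of components. The stabilizer of $S$ in the finite unitary group is a maximal parabolic subgroup, hence a maximal subgroup. The map is therefore constant or injective. We show that it is not injective.

Take $B\in\V(\alpha)^\circ$ as constructed in \ref{succ}. Since $a_1>a_2$, the last hyperbolic plane $\langle e,f\rangle$ has levels $\pm1$. Since $2a_1<t_c(L)$, an orthogonal basis of the complement of the planes contains a vector $z$ of class $c$. Let $L^\flat$ be the orthogonal summand of $L$ lying in the span of $e,f,z$. Then $B=L^\flat[x_0]\oplus B'$ for a rational isotropic line $x_0$ in the $3$-dimensional space $V^c(L^\flat)$.

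The isotropic lines $x$ in this space form the Fermat curve of degree $p+1$. The lattices $L^\flat[x]\oplus B'$ all have the position of $B$, so they form a connected curve in $\V(\alpha)^\circ$. Its $p^3+1$ superspecial points have distinct spaces $S=U^c_1$, and these all give the same $\mathcal X_S$.
\end{proof}

Theorem~\ref{A} a) follows from Propositions~\ref{lang} and~\ref{irr}. The next proposition takes the place of the key lemma of \cite[\S2]{Vo}, whose proof needs $r=1$.

\begin{prop}\label{cover}
Every $A\in\R$ lies in $\V(\alpha)^\circ$ for some maximal label $\alpha$.
\end{prop}

\begin{proof}
Let $\varepsilon\in\{0,1\}$ be the parity of $rs$. Call a pair $(L,c)$ \emph{good} if $t_{c+1}(L)=\varepsilon$ and if, in the case $\varepsilon=1$, the position of $A$ has $n^c_0=1$.

Good pairs exist. This is clear for $\varepsilon=0$. For $\varepsilon=1$, choose $L'$ with $t_{c+1}(L')=1$ and an even $N>0$ with $L'_{c+N}\subset A_{c+1}$. Let $L$ be obtained from $L'$ by \ref{model}, with $b=n/2-1$ and all $\delta_i=N$. Then $t_{c+1}(L)=1$. The vectors $p^{N/2}f_i$ show that $u^c_1(L,A)=n/2-1$, so $(L,c)$ is good.

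Choose a good pair for which $\sum|\delta_i|$ is minimal. By symmetry, class $c+1$ has no nonzero level. Suppose that $n^c_j=0$ and $u^c_{j+1}>0$ for some $j\ge0$. Then $j\ge\varepsilon$, and $S=U^c_{j+1}$ is rational by Lemma~\ref{filt} c). We pass to $L[S]$. By Lemma~\ref{move}, class $c+1$ now consists of $\varepsilon$ old vectors of level $0$ and of the moved vectors, which have $|\delta_i|\ge j$.

If $j=\varepsilon$, then $(L[S],c+1)$ is good. If $j>\varepsilon$, then class $c+1$ has no vector of level $\varepsilon$. So we can apply Lemma~\ref{move} again, to $U^{c+1}_{\varepsilon+1}$. The moved vectors return to class $c$ with $|\delta_i|\ge j-1\ge\varepsilon$, and we again have a good pair. In both cases $\sum|\delta_i|$ has dropped, a contradiction.

Thus $u^c$ is a strict partition and $2u^c_1<t_c(L)$. By \eqref{sig}, the triple $(L,c,u^c)$ is a label. It is maximal because $(L,c)$ is good.
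\end{proof}

\begin{se}\label{bound}
\emph{Proof of Theorem~\ref{A} b).} The levels attached to a label are less than $n$ in absolute value. So the distance from $L$ to the points of $\V(\alpha)$ is bounded in terms of $n$. Hence the $\V(\alpha)$ with $\alpha$ maximal form a locally finite covering of $\R$ by irreducible closed subsets of dimension $\lfloor rs/2\rfloor$. They are therefore the irreducible components.

Suppose that two maximal labels, with lattices $L$ and $L'$, give the same component. This bounded set is stable under $J_L$ and $J_{L'}$. So these groups generate a bounded group, and $L=L'$. The condition $t_{c+1}(L)\le1$ determines $c$, since $n\ge3$. The position of a general point then determines $a$.\hfill$\Box$
\end{se}

\section{The intersection behaviour of two varieties $\V(\alpha)$}\label{s3}

\begin{se}
Let $S\subset V^c(L)$ be rational and isotropic of dimension $b$. We say that a lattice $Y$ is \emph{aligned} with $S$ if, for every $i\equiv c \bmod 2$, the subspace $Y_{(i)}$ is comparable under inclusion with $S$ and with $S^\perp$.
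\end{se}

\begin{lem}\label{max}
If $Y$ is aligned with $S$ and $i\equiv c\bmod2$, then
\begin{align*}
\ell(L[S]_{i+1},Y)&=\max\{\ell(L_i,Y),\ \ell(L_{i+1},Y)-b\},\\
\ell(L[S]_{i},Y)&=\max\{\ell(L_i,Y),\ \ell(L_{i+1},Y)-t_c(L)+b\}.
\end{align*}
\end{lem}

\begin{proof}
We have $\ell(L[S]_{i+1},Y)=\ell(L_{i+1},Y)-\dim(Y_{(i)}\cap S)$. The intersection has dimension $\min\{\dim Y_{(i)},b\}$, and $\dim Y_{(i)}=\ell(L_{i+1},Y)-\ell(L_i,Y)$. This gives the first formula. For the second, replace $S$ by $S^\perp$.
\end{proof}

\begin{se}
\emph{Proof of Theorem~\ref{B}.} Clearly b) implies a). A point $A\in\V(\alpha)$ has $d(L_i,A)\le\rho_\alpha(i)$ by \ref{top}. So a) implies c), by the triangle inequality.

We prove that c) implies b) by induction on the total number of parts of $a$ and $a'$. If there are none, then c) with $i=j=1$ gives $L=L'$. Otherwise we may assume by symmetry that $a$ is nonempty. By Proposition~\ref{irr}, it suffices to find $S\in\mathcal S$ such that c) holds for $\alpha[S]$ and $\beta$. We choose $S$ greedily, as in the proof of the Gale--Ryser theorem.

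The spaces $U^c_j(L,L')$ with $j\ge1$ form a rational isotropic flag, and those with $j\le0$ are their orthogonal complements. Extend this flag to a complete flag of a maximal rational isotropic subspace. Let $S$ be its member of dimension $a_1$. Then every $L'_j$ is aligned with $S$. By \ref{succ} there is a superspecial point $A\in\V(\alpha)^\circ\cap\V(\alpha[S])^\circ$ with $U^c_1(L,A)=S$. It is also aligned with $S$.

Choose $A'\in\V(\beta)^\circ$. Since $[A:A']=0$, condition c) is equivalent to
\[
\ell(L_i,L'_j)\le\ell(L_i,A)+\ell(A',L'_j)\qquad\text{for all }i,j .
\]
Fix $j$. The right hand sides in Lemma~\ref{max} are increasing in the function $i\mapsto\ell(L_i,Y)$, and they commute with adding a constant to it. Applying the lemma to $Y=L'_j$ and to $Y=A$, we obtain the same inequalities with $L[S]$ in place of $L$. This is c) for $\alpha[S]$ and $\beta$.

For the last assertion take $\beta=(B,0,\emptyset)$. Then $\rho_\beta(j)=d(B_j,B)$, so the case $j=1$ of c) implies all the others.\hfill$\Box$
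\end{se}

\begin{rem}\label{dom}
Let $rs$ be even and let $\alpha,\beta$ be maximal. Then all $L_i$ are multiples of $L$. Let $\delta\in\Z^n$ be the decreasing sequence of levels of $\alpha$. It consists of the partition conjugate to $a$, its negative, and zeros. For $A\in\V(\alpha)^\circ$, the sequence $\lambda_\alpha=\inv(L,A)$ is $\lceil\delta/2\rceil$ if $c=1$ and $\lfloor\delta/2\rfloor$ if $c=0$. Put $\lambda^*=(-\lambda_n,\dots,-\lambda_1)$. Then
\[
\V(\alpha)\cap\V(\beta)\ne\emptyset\iff\inv(L,L')\preceq\lambda_\alpha+\lambda_\beta^* .
\]
Indeed, put $\mu=\inv(L,L')$. Condition c) says that
\[
\sum|\mu_i-x-y|\le\sum|\lambda_{\alpha,i}-x|+\sum|\lambda^*_{\beta,i}-y|\qquad(x,y\in\Z).
\]
The points $(\lambda_{\alpha,i},\lambda^*_{\beta,i})$ form a chain in $\Z^2$. So for fixed $z=x+y$, the minimum of the right hand side is $\sum|\lambda_{\alpha,i}+\lambda^*_{\beta,i}-z|$. The resulting inequalities, for all $z$, characterize the dominance order.

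For example, in signature $(3,2)$ the maximal labels have $L=L^\vee$ and $a=(1)$ or $a=(2,1)$. The corresponding $\lambda_\alpha$ are $(1,0,0,0,0)$ and $(1,1,0,0,-1)$.
\end{rem}

\section{The local structure of the varieties $\V(\alpha)$}\label{s4}

\begin{se}\label{GM}
Let $M=M_0\oplus M_1=A\oplus\sV A^\vee$ be the Dieudonn\'e module of a point, with Frobenius $\sF$. We have $\sF=\sV\tau$ and $\sV^2=p\tau^{-1}$. The Hodge filtration has the parts $\sV M_1/pM_0$, of dimension $s$, and $\sV M_0/pM_1$, of dimension $r$. They annihilate each other under the polarization. By Grothendieck--Messing theory, a tangent vector of $\N$ at $A$ is the same as a lift of either part to $k[\epsilon]$. The next two propositions prove Theorem~\ref{A} c).
\end{se}

\begin{prop}
If $h=1$, then $\V(\alpha)=\V(\alpha)^\circ$, and this variety is smooth.
\end{prop}

\begin{proof}
The set $\V(\alpha)^\circ$ consists of the $L[S]$ with $S\subset V^c(L)$ isotropic of dimension $a_1$. These are the points $A\supset L$ if $c=0$, and the points $A\subset L$ if $c=1$. So the set is closed. By Theorem~\ref{A} a), its dimension is $a_1t_c$.

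Consider the Dieudonn\'e lattice $P=L\oplus\sV L$ if $c=0$, and $P=pL^\vee\oplus\sV L^\vee$ if $c=1$. We have $P\subset M$ at every point of $\V(\alpha)$. The locus where a quasi-isogeny is an isogeny is a closed subscheme (\cite[Prop.~2.9]{RZ}). So these inclusions come from an isogeny over the reduced scheme $\V(\alpha)$. For a tangent vector of $\V(\alpha)$, the lifted Hodge filtration therefore contains the constant lift of the image of $\sV P/pP$.

If $c=0$, this image is isomorphic under $\sV$ to $L/pA^\vee$. It has dimension $r-a_1$ and lies in the part of dimension $r$. If $c=1$, the image is $pL^\vee/pA$. It has dimension $s-a_1$ and lies in the part of dimension $s$. In both cases the possible lifts form a space of dimension $a_1t_c$.
\end{proof}

\begin{prop}
If $h\ge2$, then $\V(\alpha)$ has a superspecial point at which its tangent space has dimension $rs$. In particular it is singular.
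\end{prop}

\begin{proof}
By Proposition~\ref{irr} we may assume $h=2$. Let $S_0\subset V^c(L)$ be rational and isotropic of dimension $a_1-a_2$. Then $B=L[S_0]$ is a superspecial point, and $V^c(B)=S_0^\perp/S_0$.

Let $T\subset V^c(B)$ be rational and isotropic of dimension $a_2$, and let $S\subset S_0^\perp$ be its preimage. Then $B[T]=L[S]$. So $\V(B[T],c+1,(a_2))$ lies in $\V(\alpha)$. It has positive dimension and contains $B$. The union of these varieties over all $T$ is stable under $J_B$. Its tangent space at $B$ is thus a nonzero $J_B$-stable subspace of
\[
T_B\N=\Hom(V^0(B),V^1(B)).
\]
The standard module of a finite unitary group is absolutely irreducible. By \ref{basic}, the $J_B$-module $T_B\N$ is therefore irreducible. Hence $T_B\V(\alpha)=T_B\N$.
\end{proof}

\begin{rem}
If $rs$ is odd, a maximal label with $h\le1$ has $t_c=1$. So if $r,s\ge3$ are both odd, every irreducible component is singular.
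\end{rem}

\section{Intersections of more than two irreducible components}\label{s5}

\begin{se}
Choose a rational Witt decomposition $C_k=H\oplus H^*\oplus C_0$. The isotropic spaces $H$ and $H^*$ have dimension $m=\lfloor r/2\rfloor+\lfloor s/2\rfloor$. The anisotropic part $C_0$ has a unique vertex lattice $L^0$, and $t_c(L^0)\le1$ for both $c$. For a rational lattice $G\subset H$, with dual $G^\vee\subset H^*$, put
\[
\Lambda(G)=G\oplus pG^\vee\oplus L^0 .
\]
This is a vertex lattice with $t_1(\Lambda(G))\le1$ and $t_0(\Lambda(G))\le2m+1$.
\end{se}

\begin{lem}\label{far}
Let $\Lambda=\Lambda(G)$. Let $A\in\R$ contain $p^{-1}G$ or $G^\vee$, and put $\mu=\inv(\Lambda,A)$. Then every irreducible subset of $\R\cap\K_\Lambda A$ lies in an irreducible component $Z$ of $\R$ such that
\begin{equation}\label{vol}
[\Lambda\cap F:A'\cap F]\le\mu_1+\dots+\mu_{\dim F}
\end{equation}
for all $A'\in Z$ and all subspaces $F\subset C_k$.
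\end{lem}

\begin{proof}
The hypothesis gives $u^0_1(\Lambda,A)=m$, so $\sum n^0_jn^1_j\le1$. By Proposition~\ref{lang}, the $\Lambda$-stratum of $A$ has pure dimension $\lfloor rs/2\rfloor$. Let $Z$ be the closure of its component containing the given subset. For $A'\in Z$ we have $\inv(\Lambda,A')\preceq\mu$. With $f=\dim F$ this gives $p^{\mu_1+\dots+\mu_f}\bigwedge^f\Lambda\subset\bigwedge^fA'$. Now intersect with the line $\bigwedge^fF$.
\end{proof}

\begin{lem}\label{bus}
Let $A\in\R$, and let $F\subset C_k$ be rational and isotropic. Then some irreducible component $Z\ni A$ satisfies $[A'\cap F:A\cap F]\ge0$ for all $A'\in Z$.
\end{lem}

\begin{proof}
Choose $H\supset F$, and a rational basis $e_1,\dots,e_m$ of $H$ that begins with a basis of $F$. Let $(e_i^*)$ be the dual basis of $H^*$. Grade $C_k$ by the blocks $e_1,\dots,e_m,C_0,e_m^*,\dots,e_1^*$. We can write $A=uA^{gr}$, where $A^{gr}$ is a graded lattice and $u$ is block upper triangular with identity diagonal blocks.

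Take $G=\bigoplus p^{-N(m+1-i)}We_i$ with $N$ large, and $\Lambda=\Lambda(G)$. Then $G^\vee\subset A$ and $u\in\K_\Lambda$. The largest entries of $\inv(\Lambda,A)=\inv(\Lambda,A^{gr})$ belong to $e_1,e_2,\dots$ in this order. So \eqref{vol} is an equality for $A'=A$ and our $F$. Lemma~\ref{far} now gives the claim.
\end{proof}

\begin{prop}\label{no}
If $r\ge4$ and $s\ge2$, there is a point $A\in\R$ such that the irreducible components through $A$ have no common superspecial point.
\end{prop}

\begin{proof}
We use a partial spread obtained by field reduction, a construction familiar from finite geometry. Choose $L$ with $t_0(L)=s+4\ge6$. Embed into $V^0(L)$ the hermitian $\F_{p^2}$-space $\F_{p^6}^2$ with the form
\[
\operatorname{Tr}_{\F_{p^6}/\F_{p^2}}\bigl(x_1y_1^{p^3}+x_2y_2^{p^3}\bigr).
\]
Let $U$ be the plane in $\F_{p^6}^2\otimes_{\F_{p^2}}k$ on which each $\zeta\in\F_{p^6}$ acts by the scalar $\zeta$. For $x,y\in U$ the form satisfies $\zeta\,(x,y)=\zeta^{p^4}(x,y)$. So $U$ is isotropic. Put $A=L[U]$.

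The $\F_{p^6}$-lines with $x_1^{p^3+1}+x_2^{p^3+1}=0$ give $p^3+1$ rational isotropic subspaces $\overline F\subset V^0(L)$. Any two of them intersect trivially, and each meets $U$ in a line.

Suppose that a superspecial point $B$ lies on all components through $A$.

\emph{Claim:} $L\subset B$.

By Lemma~\ref{bus}, $B$ contains every rational isotropic vector of $L$. Write $L=\langle e,f\rangle\perp L''$, with $e,f$ rational and isotropic and $\{e,f\}=p$. If $y\in L''$ is rational and $\{y,y\}\in p\Z_p$, then $y+e-\frac{\{y,y\}}{2p}f$ is an isotropic vector of $L$. So $B$ contains every rational $y\in L$ with $\{y,y\}\in p\Z_p$.

In particular $pL^\vee\subset B$, that is, $pB^\vee\subset L$. We have $\{pB^\vee,B\}\subset pW$. So the image of $pB^\vee$ in $V^1(L)$ is rational, isotropic, and orthogonal to all rational isotropic vectors. Hence it is zero. This means $B^\vee\subset L^\vee$, which is the claim.

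Thus $B=L[U_0]$ for a rational plane $U_0$. Each $\overline F$ is the image of $F\cap L^\vee$ for a rational isotropic subspace $F$ of the same dimension. Lemma~\ref{bus} gives $\dim(U_0\cap\overline F)\ge\dim(U\cap\overline F)=1$. So $U_0$ contains $p^3+1$ distinct rational lines. But it has only $p^2+1$.
\end{proof}

\begin{prop}\label{yes}
Let $r,s\in\{2,3\}$ and $A\in\R$. Then some superspecial point lies on every $\V(\beta)$ that contains $A$.
\end{prop}

\begin{proof}
By Theorem~\ref{B}, it suffices to find a superspecial point $B$ with $\ell(X,B)\le\ell(X,A)$ whenever $X=L'_j$ for a vertex lattice $L'$.

Choose a vertex lattice $L$ for which the levels of $A$ have minimal $\sum|\delta_i|$. By Lemma~\ref{move}, no nonzero $U^c_j$ with $j\ge1$ is rational. By Lemma~\ref{filt} c), each $u^c$ is a strict partition, and $2u^c_1<t_c(L)$ if $u^c_1>0$. Moreover $u^0_1+u^1_1\le m=2$. We may assume $A\ne L$. Then \eqref{sig} leaves three cases:
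\begin{enumerate}
\item[(1)] $u^c=(1)$ and $u^{c+1}=\emptyset$;
\item[(2)] $u^c=(2,1)$, $u^{c+1}=\emptyset$ and $t_c(L)=5$;
\item[(3)] $u^0=u^1=(1)$ and $t_0(L)=t_1(L)=3$.
\end{enumerate}
For any lattice $Y$ we have $(X\cap Y)_{(i)}\subset X_{(i)}\cap Y_{(i)}$. Hence
\begin{equation}\label{gr}
\ell(X,Y)\ge\sum_i\dim Y_{(i)}/(X_{(i)}\cap Y_{(i)}),
\end{equation}
with equality if $Y$ lies between two consecutive members of the chain of $L$. The spaces $X_{(i)}$ are rational.

In case (1) we have $A=L[x]$ for a nonrational line $x$. The smallest rational subspace containing $x$ has dimension at least $2$, so it contains a rational isotropic line $x_0$. Take $B=L[x_0]$. A rational subspace that contains $x$ also contains $x_0$, and one that lies in $x^\perp$ also lies in $x_0^\perp$. As \eqref{gr} is an equality for $A$ and for $B$, we get $\ell(X,B)\le\ell(X,A)$.

\emph{Claim:} In cases (2) and (3), every $U^c_j$ is transversal to every rational subspace.

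We may assume that $b=u^c_1>0$. Then $\dim V^c(L)=2b+1$. By \eqref{dual} there is a vector $y$ such that each $U^c_j$ with $j\ge1$ is spanned by consecutive vectors $y_i=\tau^iy$. The vanishing of $(y_i,y_{i'})$ depends only on $e=i-i'$, and it is invariant under $e\mapsto1-e$. Since $U^c_1$ is isotropic, it holds for $1-b\le e\le b$.

Suppose that the $y_i$ span a proper subspace. This subspace is then spanned by any $2b$ consecutive $y_i$, so it is isotropic. It therefore equals $U^c_1$, which is not rational, a contradiction. So the $y_i$ span $V^c(L)$. Consequently, any $\kappa$ consecutive $y_i$ form a basis of any rational quotient of dimension $\kappa$. This proves the claim for $j\ge1$. Lemma~\ref{filt} a) gives it for $j\le0$.

In case (2), take $B=L[x_0]$ for any rational isotropic line $x_0\subset V^c(L)$. In case (3), take $B=L$. Let $\kappa_i$ be the codimension of $X_{(i)}$. By \eqref{gr} and the claim, it is enough to show that
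\[
\sum_i\min\{\dim B_{(i)},\kappa_i\}\le\sum_i\min\{\dim A_{(i)},\kappa_i\}.
\]
The dimensions differ only at two indices $i<i'$:
\[
\begin{array}{l|c|c|c}
&(i,i')&(\dim A_{(i)},\dim A_{(i')})&(\dim B_{(i)},\dim B_{(i')})\\\hline
(2),\ c=0&(0,2)&(2,4)&(1,5)\\
(2),\ c=1&(-1,1)&(1,3)&(0,4)\\
(3)&(0,1)&(1,2)&(0,3)
\end{array}
\]
In case (2) the inequality follows from $\kappa_i\ge\kappa_{i+2}$, which holds because $pX\subset X$. In case (3) it could fail only if $\kappa_1=3$ and $\kappa_0=0$. But $\kappa_1=3$ means $U^1_{j-1}(L,L')=0$, which forces $j\ge2$. Then $X_{(0)}=U^0_j(L,L')$ is isotropic, and $\kappa_0>0$.
\end{proof}

\begin{se}
\emph{Proof of Theorem~\ref{C}.} Conjugating the $\Z_{p^2}$-action interchanges $r$ and $s$. So Proposition~\ref{no} shows that a) implies b). If $\min(r,s)=1$, a nonempty intersection of components is one of the sets $\V(\Lambda)$ of \cite[\S2]{Vo}, and each of these contains a superspecial point (loc.~cit.\ and \cite{VW}). The remaining cases are covered by Proposition~\ref{yes}.\hfill$\Box$
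\end{se}

\begin{se}\label{grass}
We turn to Theorem~\ref{D}. Fix a rational lattice $G\subset H$. Put $\overline H=p^{-1}G/G$ and $b=\lfloor r/2\rfloor$. For a subspace $U\subset\overline H$ of dimension $b$, with preimage $G_U\subset p^{-1}G$, put
\[
A_U=\Lambda(G)[U]=G_U\oplus pG^\vee\oplus L^0\in\R .
\]
This point is superspecial if and only if $U$ is rational.

The points $A_U$ form a family of Moret-Bailly type. Let $\mathbb Y$ be the superspecial $p$-divisible group with Dieudonn\'e module $P=G\oplus p^{-1}\sV G$. Its Frobenius kernel is $\alpha_p^m$, and $\sF^{-1}P/P=\overline H$. Over the Grassmannian of $b$-planes in $\Lie\mathbb Y$, the universal subbundle is the Lie algebra of a subgroup $\mathcal G$ of this kernel. Form the product of $\mathbb Y/\mathcal G$, its dual, and the constant group attached to $L^0$, with the evident action, polarization and quasi-isogeny. This defines a morphism from the Grassmannian to $\R$. It is a monomorphism, because the quasi-isogeny determines $\mathcal G$. Being proper, it is a closed immersion.

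On points the morphism is $U\mapsto A_U$, after an identification of $\Lie\mathbb Y$ with $\overline H$ that is semilinear for a fixed power of $\sigma$. Twisting by this power permutes the reduced projective $\F_{p^2}$-schemes. So in proving Theorem~\ref{D} we may ignore the twist.
\end{se}

\begin{prop}\label{two}
Let $\overline H=\overline H_1\oplus\dots\oplus\overline H_g$ be a rational decomposition, and let $0\le b_j\le\dim\overline H_j$ be integers with sum $b$. Put $\overline F_j=\overline H_1\oplus\dots\oplus\overline H_j$. There are irreducible components $Z^+$ and $Z^-$ with the following properties.
\begin{enumerate}
\item[a)] If $A_U\in Z^+$, then $\dim(U\cap\overline F_j)\ge b_1+\dots+b_j$ for all $j$. If equality holds for all $j$, then $A_U\in Z^+$.
\item[b)] $Z^+\cap Z^-$ is the set of $A_U$ with $U=\bigoplus U_j$, where $U_j\subset\overline H_j$ and $\dim U_j=b_j$.
\end{enumerate}
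\end{prop}

\begin{proof}
Lift the decomposition to a rational decomposition $G=\bigoplus G_j$. This gives decompositions $H=\bigoplus H_j$ and $H^*=\bigoplus H_j^*$. Order the blocks of $C_k$ as $H_1,\dots,H_g,C_0,H_g^*,\dots,H_1^*$. Put $N_j=2(g+1-j)$ and $\Lambda^\pm=\Lambda(\bigoplus p^{\mp N_j}G_j)$.

Let $\Omega^+$ be the set of $A_U$ for which equality holds in a). Let $\Omega^-\subset\Omega^+$ be the set described in b). Then $\Omega^+$ is an orbit of the stabilizer in $\GL(G)$ of the flag $(H_1\oplus\dots\oplus H_j)_j$, and $\Omega^-$ is an orbit of $\prod\GL(G_j)$. Extended by the identity, these groups lie in $\K_{\Lambda^+}$ and $\K_{\Lambda^-}$ respectively. So Lemma~\ref{far} gives components $Z^\pm\supset\Omega^\pm$.

Fix $A\in\Omega^-$. Relative to $\Lambda^+$, its exponents are $N_j$ or $N_j-1$ on $H_j$, they are $0$ on $C_0$, and they are $-N_j$ on $H_j^*$. Thus they decrease from block to block. Relative to $\Lambda^-$ they increase. Let $F$ be an initial sum of blocks, and let $F'$ be the sum of the other blocks. Then \eqref{vol} gives
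\[
[A'\cap F:A\cap F]\ge0\quad(A'\in Z^+),\qquad[A'\cap F':A\cap F']\ge0\quad(A'\in Z^-).
\]
The first inequality proves a).

Now let $A'\in Z^+\cap Z^-$. Since $[A':A]=0$, both inequalities are equalities, and $A'=(A'\cap F)\oplus(A'\cap F')$. This holds for every $F$. So $A'$ is graded, and $[A'\cap R:A\cap R]=0$ for each block $R$.

Apply \eqref{vol} to $F\oplus R'$, where $F$ is the sum of the blocks before $R$ and $R'$ is any subspace of $R$. We obtain
\[
\inv(\Lambda^+\cap R,A'\cap R)\preceq\inv(\Lambda^+\cap R,A\cap R).
\]
The entries on the right differ by at most $1$, so equality holds. Hence $A'\in\Omega^-$.
\end{proof}

\begin{se}
\emph{Proof of Theorem~\ref{D}.} We first present $\Y$ as in \cite{Re} and \cite{Hi}. Let $\Y\subset\mathbb P^{e-1}$ be cut out by a space $I$ of forms of degree $D\ge2$ in $x_1,\dots,x_e$. Let $Q$ be the space of linear functionals on forms of degree $D$ that vanish on $I$. Let $Q'$ be the space of all linear functionals on forms of degree $D-1$. Let $\phi_i:Q\to Q'$ be dual to multiplication by $x_i$, and put $\phi_0=0$.

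Suppose that $0\ne v\in Q$ and $\phi_i(v)=y_iw$ for all $i\ge1$, with $y_i\in k$ and $w\in Q'$. Then $v$ vanishes on all multiples of the forms $y_jx_i-y_ix_j$. So $v$ is a multiple of the evaluation at $y=(y_1:\dots:y_e)$, the point $y$ lies in $\Y$, and $w$ is a multiple of the evaluation at $y$ as well. Conversely, evaluations have this property. Thus the Veronese maps embed $\Y$ as the variety of pairs of lines $l\subset Q$, $l'\subset Q'$ with $\phi_i(l)\subset l'$ for all $i$.

We have $b=\lfloor r/2\rfloor$ and $m-b=\lfloor s/2\rfloor$. So for large $r$ and $s$ there is a rational decomposition
\[
\overline H=Q\oplus(Q')^{e+1}\oplus Q_+\oplus Q_-,\qquad\dim Q_+=b-e-2 .
\]
By Proposition~\ref{two} b), there are components $Z_1,Z_2$ whose intersection consists of the $A_U$ with
\begin{equation}\label{shape}
U=l\oplus l_0\oplus\dots\oplus l_e\oplus Q_+,
\end{equation}
where $l\subset Q$ and $l_i\subset Q'$ are lines. Put
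\[
K=\{(v,\ w+\phi_0v,\ \dots,\ w+\phi_ev,\ 0,\ 0)\mid v\in Q,\ w\in Q'\}.
\]
For $U$ as in \eqref{shape}, the space $U\cap K$ injects into $l\oplus l_0$. So its dimension is at most $2$. It equals $2$ if and only if $l_i=l_0$ and $\phi_i(l)\subset l_0$ for all $i$, that is, if and only if $U$ comes from a point of $\Y$.

Such $U$ exist, since $\Y\ne\emptyset$. We may therefore apply Proposition~\ref{two} a) to $K$ and a rational complement, with $(b_1,b_2)=(2,b-2)$. This gives a component $Z_3$. For $U$ as in \eqref{shape}, it contains $A_U$ exactly when $\dim(U\cap K)=2$. By \ref{grass}, the theorem follows.\hfill$\Box$
\end{se}

\section{The supersingular locus of $\M$ for $\GU(r,s)$}\label{s6}

\begin{se}\label{unif}
Let $J^0$ be the group of similitudes of $C$ with unit multiplier. By the uniformization theorem (\cite[Thm.~6.30]{RZ}, comp.~\cite[\S6]{Vo}), the scheme $\M^{ss}$ is a finite disjoint union of quotients $\Gamma\backslash\R$. Here the $\Gamma\subset J^0$ are discrete cocompact congruence subgroups determined by $C^p$.

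Fix $N>0$. By cocompactness, each $\Gamma$ has only finitely many conjugacy classes of elements $\gamma$ with $d(L,\gamma L)\le N$ for some vertex lattice $L$. A sufficiently small open normal subgroup of $C^p$ avoids the nontrivial ones. So for small $C^p$, every $\gamma\ne1$ moves every vertex lattice by more than $N$.
\end{se}

\begin{se}
\emph{Proof of Corollary~\ref{E}.} By \ref{bound}, each component of $\R$ lies within a bounded distance of a vertex lattice, and the bound depends only on $n$. Take $N$ large in terms of $n$, and $C^p$ as in \ref{unif}. If two components $Z,Z'$ meet (possibly $Z=Z'$), then $\gamma Z\cap Z'=\emptyset$ for all $\gamma\ne1$.

It follows that $\pi:\R\to\Gamma\backslash\R$ is \'etale and injective on each component. So it restricts to a closed immersion on each component. It also follows that $\bigcap\pi(Z_i)=\pi(\bigcap Z_i)$ whenever the components $Z_i$ have a common point. Conversely, components of $\M^{ss}$ with a common point lift to components of $\R$ with a common point. Finally, $\pi(A)$ is superspecial if and only if $A$ is. The corollary now follows from Theorems~\ref{A} to~\ref{D}.\hfill$\Box$
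\end{se}

\end{document}
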